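\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\cE{\mathcal{E}}\def\cF{\mathcal{F}}\def\cG{\mathcal{G}}
\def\cL{\mathcal{L}}\def\cP{\mathcal{P}}
\def\sE{\mathscr{E}}\def\sF{\mathscr{F}}
\def\bP{\mathbf{P}}\def\bE{\mathbf{E}}
\def\bR{\mathbb{R}}\def\bQ{\mathbb{Q}}\def\bN{\mathbb{N}}
\def\fm{\mathfrak{m}}\def\fc{\mathfrak{c}}
\def\tE{\tilde{E}}\def\tX{\tilde{X}}\def\tP{\tilde{P}}
\DeclareMathOperator{\Cp}{Cap}
\DeclareMathOperator{\Leb}{Leb}

\begin{document}

\title[Restricting a right process]{Restricting a right process: arbitrary topologies and the loss of quasi-regularity}
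\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and R\"ockner characterized the negligible sets whose removal leaves a right continuous Markov process, a right process, or a quasi-regular semi-Dirichlet form. In their results the smaller space carries the subspace topology or, for right processes, a natural one. We give characterizations for all separable metrizable topologies with the given Borel sets. We then determine when the last two properties differ. For a tight right process with the sector condition and an absolutely continuous resolvent, every restriction that is a right process has a quasi-regular form if and only if the polar points form a polar set. Otherwise there is a universally null set whose removal leaves a right process that is not tight in any natural topology. The proof uses only ZFC and covers Brownian motion in every dimension $n\geq2$. The earlier example required $n\geq4$ and the continuum hypothesis.
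\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Beznea, C\^impean and R\"ockner \cite{BCR22} showed that deleting a null set from the state space can destroy the regularity of a Markov process while preserving its strong Feller property. Li and R\"ockner \cite{LR23} then described the harmless deletions. Let $X$ be a Markov process on a Radon space $E$ with resolvent $(U^\alpha)$, let $N$ be negligible, and put $\tE:=E\setminus N$. With the terminology recalled in Sections~\ref{S2} and~\ref{S3}, their results are as follows.
\begin{itemize}
\item[(1)] If $X$ is right continuous, the restricted resolvent has right continuous realizations in the subspace topology if and only if $\tE$ is quasi-absorbing \cite[Theorem~2.4]{LR23}.
\item[(2)] If $X$ is a right process, the restricted resolvent belongs to a right process in one, or equivalently every, natural topology if and only if $\tE$ is quasi-absorbing \cite[Theorem~3.3]{LR23}.
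\item[(3)] If $X$ is also tight and satisfies the sector condition, its semi-Dirichlet form is quasi-regular on $\tE$ in the subspace topology if and only if $N$ is exceptional \cite[Theorem~4.4]{LR23}.
\end{itemize}

Two questions remain. The first concerns the topology. Statements (1) and (3) are false for other topologies on $\tE$ \cite[Example~4.6]{LR23}, and one would like criteria valid for all of them. The second concerns the relation between (2) and (3). They are separated in \cite[Example~4.5]{LR23} for Brownian motion in dimension at least four, by means of a set that Salisbury \cite{Sa87} constructed under the continuum hypothesis. This does not tell us for which processes the two conditions differ, or whether they can be separated in ZFC.

Sections~\ref{S2} and~\ref{S3} deal with the first question. Theorem~\ref{T:strong} strengthens (2): a strong Markov realization in any admissible topology already forces $\tE$ to be quasi-absorbing, even if $X$ is only right continuous. Theorem~\ref{T:glue} shows that right continuous realizations arise exactly by gluing the deleted points to points of $\tE$. For this theorem we assume more than in (1), namely that $X$ is a right process on a co-Souslin space. Theorem~\ref{T:form} extends (3) to all admissible topologies under the original hypotheses. Its proof adapts the comparison of two representations of a Dirichlet form from \cite{Fu71,CMR94}. Natural topologies were studied in \cite{BCR20}, and the existence of quasi-regular topologies on an enlarged space in \cite{BBR06}.

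Our principal result, Theorem~\ref{T:main}, answers the second question for absolutely continuous resolvents. The conditions in (2) and (3) agree for all universally measurable null sets precisely when the set of polar points is polar. In every other case they are separated by a universally null set, and no change to another natural topology restores quasi-regularity.

The difficulty is to build a set that is non-polar and universally measurable, yet avoided by many paths, when a transfinite recursion may have uncountably many earlier steps. We first find a non-polar compact set on which the trace of almost every path is extremely small. Several ideas in the argument are borrowed. The sampling in Lemma~\ref{L:thin} is a form of Maurey's empirical method \cite{Pi81}; small non-polar Cantor sets for Riesz kernels appear, for instance, in \cite{HN13}. The splitting into non-polar fibres is in the spirit of Dellacherie's thick sets \cite{De72}, and the use of difference sets follows \cite{DK03}. Mycielski's theorem \cite{My67} supplies many disjoint paths. Universal nullity comes from placing one point over each point of a set of Grzegorek \cite{Gr80}, a device Zindulka \cite{Zi12} used for Hausdorff dimension. The standard results we need are collected in Appendix~\ref{APP}.

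\section{Restriction of a process under an admissible topology}\label{S2}

Let $E$ be a Radon space, embedded in a compact metric space $\bar E$, with Borel sets $\cE$ and universally measurable sets $\cE^u$. Let $(P_t)$ be a normal Markov transition function on $(E,\cE^u)$ satisfying (HD1), that is, having a right continuous realization for every initial law. We write $(U^\alpha)$ for its resolvent and $X$ for its canonical realization on the space $\Omega$ of right continuous paths. It is a \emph{right process} if also (HD2) holds: $\alpha$-excessive functions are a.s.\ right continuous along the paths. Our reference for these notions is \cite{Sh88}.

The \emph{skeleton} of a path is its restriction to $\bQ_+$. Let $\cF^0$ be the $\sigma$-algebra generated by the skeleton map into $\bar E^{\bQ_+}$. Its $\bP^\mu$-completion contains the usual $\sigma$-algebras on $\Omega$. Thus a set has full $\bP^\mu$-outer measure if and only if it meets every $B\in\cF^0$ with $\bP^\mu(B)>0$.

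\begin{definition}
Let $N\subset E$ and $\tE:=E\setminus N\neq\emptyset$. A topology $\tau$ on $\tE$ is \emph{admissible} if it is separable metrizable and its Borel $\sigma$-algebra is $\cE|_{\tE}$. Suppose now that $N\in\cE^u$.
\begin{itemize}
\item[(1)] $N$ is \emph{weakly $U$-negligible} if $U^11_N=0$ on $\tE$. The kernels $U^\alpha$ then restrict to a resolvent $(\tilde U^\alpha)$ on $\tE$.
\item[(2)] $\tE$ is \emph{quasi-absorbing} if $\{X_t\in\tE\ \forall t\geq0\}$ has full $\bP^\mu$-outer measure for every law $\mu$ on $\tE$. The set $N$ is \emph{quasi-polar} if $\{X_t\notin N\ \forall t>0\}$ has full $\bP^\mu$-outer measure for every law $\mu$ on $E$.
\item[(3)] An admissible topology is \emph{natural} if it is coarser than the topology generated by the $\alpha$-excessive functions of $(\tilde U^\alpha)$, $\alpha>0$.
\item[(4)] $(\tilde U^\alpha)$ is \emph{$\tau$-realizable} if it is the resolvent of a Markov transition function $(\tP_t)$ on $\tE$ satisfying (HD1) for $\tau$. It is \emph{strongly $\tau$-realizable} if, for every initial law, a realization can be chosen to be strong Markov for the usual augmentation of its natural filtration.
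\end{itemize}
\end{definition}

\begin{remark}
If $N\in\cE^u$, every admissible topology is Radon. Indeed, each finite measure on $\tE$ is carried by a $\sigma$-compact subset of $E$ lying in $\tE$. By the Lusin--Souslin theorem this subset is Borel in any metrizable compactification of $(\tE,\tau)$.
\end{remark}

The next lemma is classical; see \cite[Chapter IV]{DM}.

\begin{lemma}\label{L:skel}
Let $M$ be a compact metric space and $A\subset M$ a coanalytic set. The following subsets of $M^{\bQ_+}$ are coanalytic, and hence universally measurable:
\begin{itemize}
\item[(a)] the set of $w$ for which $w(t+):=\lim_{q\downarrow t,\,q>t}w(q)$ exists for all $t\geq0$;
\item[(b)] the set of skeletons of right continuous paths lying in $A$ at all times $t>0$.
\end{itemize}
\end{lemma}
\begin{proof}
The pairs $(t,w)$ for which $w(t+)$ exists form a Borel set, on which $w(t+)$ is a Borel function. Both sets are therefore defined by imposing a coanalytic condition for every $t$. In (b) the condition includes $w(t+)=w(t)$ for rational $t$.
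\end{proof}

For the rest of this section $N$ is weakly $U$-negligible and $\tau$ is admissible.

\begin{lemma}\label{L:same}
If $(\tilde U^\alpha)$ is $\tau$-realizable, then $P_t(x,N)=0$ and $\tP_t(x,\cdot)=P_t(x,\cdot)$ for all $x\in\tE$ and $t\geq0$. In particular a realization $\tX$ with initial law $\mu$ has the same finite-dimensional distributions as $X$ under $\bP^\mu$.
\end{lemma}
\begin{proof}
Let $x\in\tE$, and let $f$ be bounded and continuous on $E$. Uniqueness of Laplace transforms gives $\tP_sf(x)=P_sf(x)$ for a.e.\ $s$. Hence, for every $t$,
\[
\tP_tU^\alpha f(x)=e^{\alpha t}\int_t^\infty e^{-\alpha s}P_sf(x)\,ds=P_tU^\alpha f(x).
\]
Since $\alpha U^\alpha f\to f$ boundedly on $E$ as $\alpha\to\infty$, we get $\tP_tf(x)=P_tf(x)$. The two measures therefore agree on $\cE$, and so on $\cE^u$.
\end{proof}

The strong Markov property is weaker than (HD2) in the universally measurable setting \cite{Sa87}. The following theorem shows that this difference cannot be produced by restricting a right process.

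\begin{theorem}\label{T:strong}
Assume only (HD1) for $(P_t)$. If $(\tilde U^\alpha)$ is strongly $\tau$-realizable, then every strong Markov realization is a.s.\ right continuous in the subspace topology, and $\tE$ is quasi-absorbing. If $X$ is a right process, the following are equivalent:
\begin{itemize}
\item[(i)] $(\tilde U^\alpha)$ is strongly $\tau$-realizable for some admissible $\tau$.
\item[(ii)] $(\tilde U^\alpha)$ is the resolvent of a right process in every natural topology.
\item[(iii)] $\tE$ is quasi-absorbing.
\end{itemize}
\end{theorem}
\begin{proof}
Let $\tX$ be a strong Markov realization with augmented filtration $(\cG_t)$. By Lemmas~\ref{L:skel}(a) and~\ref{L:same}, a.s.\ the limit $Z_t$ of $\tX_q$ as $q\in\bQ_+$ decreases strictly to $t$ exists in $\bar E$ for all $t$. Moreover $Z_t=\tX_t$ a.s.\ for each fixed $t$, and hence a.s.\ for a.e.\ $t$. The process $Z$ is right continuous and adapted, so it is optional. The process $\tX$ is also optional as an $\bar E$-valued process, because the inclusion $(\tE,\tau)\to\bar E$ is Borel.

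Let $\sigma$ be a bounded stopping time, $\chi$ a bounded $\cG_\sigma$-measurable variable, and $f\in C(\bar E)$. For a.e.\ $s>0$,
\[
\bE[\chi f(Z_{\sigma+s})]=\bE[\chi f(\tX_{\sigma+s})]=\bE[\chi P_sf(\tX_\sigma)].
\]
Letting $s\downarrow0$ along such values gives $f(Z_\sigma)=f(\tX_\sigma)$ a.s. By the optional section theorem, $Z$ and $\tX$ are indistinguishable. Thus $(\tP_t)$ satisfies (HD1) in the subspace topology, and $\tE$ is quasi-absorbing by \cite[Theorem~2.4]{LR23}.

For a right process, (iii) implies (ii) by \cite[Theorem~3.3]{LR23}, and (ii) implies (i) since the subspace topology is natural.
\end{proof}

Without the strong Markov property, the topology does matter. Call a universally measurable map $\pi:E\to\tE$ a \emph{retraction} if it is the identity on $\tE$. Recall that $E$ is \emph{co-Souslin} if it is coanalytic in $\bar E$. Polish and Lusin spaces have this property.

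\begin{theorem}\label{T:glue}
Let $X$ be a right process on a co-Souslin space $E$. Then $(\tilde U^\alpha)$ is $\tau$-realizable if and only if both of the following hold:
\begin{itemize}
\item[(a)] $P_t(x,N)=0$ for all $x\in\tE$ and $t\geq0$;
\item[(b)] there is a retraction $\pi$ such that, for every law $\mu$ on $\tE$, the paths for which $t\mapsto\pi(X_t)$ is $\tau$-right continuous have full $\bP^\mu$-outer measure.
\end{itemize}
In that case $\pi(X)$, on this set of paths, is a realization.
\end{theorem}
\begin{proof}
Assume (a) and (b). By (a), $(P_t)$ restricts to $\tE$, and $\pi(X_t)=X_t$ a.s.\ for each $t$. Give the set of paths in (b) the traces of the filtration and of $\bP^\mu$. Expectations are unchanged, so $\pi(X)$ is Markov with the restricted transition function.

Conversely, let $\tX$ be a realization with initial law $\mu$. Lemma~\ref{L:same} gives (a). Let $\hat E$ be a metrizable compactification of $(\tE,\tau)$. As in the previous proof, $\bP^\mu$-a.s.\ the right limits $Y_t\in\hat E$ of $(X_q)_{q\in\bQ_+}$ exist for all $t$. The process $Y$ is optional, and $Y_t=X_t$ a.s.\ for each $t$.

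For $f\in C(\hat E)$, let $f^\circ$ equal $f$ on $\tE$ and $0$ on $N$. Almost surely, for all $t$,
\[
n\int_0^\infty e^{-ns}f^\circ(X_{t+s})\,ds=n\int_0^\infty e^{-ns}f(Y_{t+s})\,ds\longrightarrow f(Y_t).
\]
By the strong Markov property and (HD2), the optional projection of the left side is $nU^nf^\circ(X_t)$. Bounded convergence passes to optional projections. Hence a.s.\ $nU^nf^\circ(X_t)\to f(Y_t)$ for all $t$, and by separability this holds simultaneously for all $f$.

Set $\pi(x):=p$ if $p\in\tE$ and $nU^nf^\circ(x)\to f(p)$ for every $f\in C(\hat E)$. At all other points let $\pi$ take a fixed value in $\tE$. This map is universally measurable and independent of $\mu$. Taking $\mu=\delta_x$ and $t=0$ shows that it is a retraction. Furthermore, a.s.,
\begin{equation}\label{eq:Y}
\pi(X_t)=Y_t\quad\text{for all $t$ such that $Y_t\in\tE$}.
\end{equation}

Let $B\in\cF^0$ with $\bP^\mu(B)>0$. After removing a null set we may assume that \eqref{eq:Y} holds on $B$. Since $E$ is co-Souslin, Lemma~\ref{L:skel}(b) shows that the skeletons of paths in $B$ form a universally measurable set of positive probability. So some $\omega\in B$ has the same skeleton as a path of $\tX$. Then $Y(\omega)$ equals that path, and $\pi(X(\omega))$ is $\tau$-right continuous by \eqref{eq:Y}. This proves (b).
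\end{proof}

\begin{example}\label{E:glue}
Every closed set $N$ satisfying (a) can be deleted if the topology is chosen suitably. Fix $p\in\tE$ and a metric $d$ for $E$, and give $\tE$ the admissible metric
\[
d(x,y)\wedge\bigl(d(x,N\cup\{p\})+d(y,N\cup\{p\})\bigr).
\]
The retraction sending $N$ to $p$ is continuous, so (b) holds.

For Brownian motion on $\bR$, any $\pi$ satisfying (b) is continuous. Indeed, a.s.\ the path hits a given point $x$ and then covers a neighbourhood of $x$ in arbitrarily short time. It follows that no admissible topology works when $N$ is a dense null $G_\delta$ set. To see this, write $\tE=\bigcup K_n$ with $K_n$ compact and nowhere dense. The sets $K_n=\pi(K_n)$ are $\tau$-compact, so the closed sets $\pi^{-1}(K_n)$ cover $\bR$. One of them contains an interval $I$. Then $I\cap\tE\subset K_n$, which is impossible since $\tE$ is dense.
\end{example}

\section{Restriction of a semi-Dirichlet form under an admissible topology}\label{S3}

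From now on $X$ is a right process on a Radon space $E$, possibly with finite lifetime $\zeta$. Paths take values in $E\cup\{\Delta\}$ and stay at the isolated cemetery $\Delta$ once they reach it. Section~\ref{S2} is applied on this enlarged space, and $\Delta$ is never deleted. We write $T_A:=\inf\{t>0:X_t\in A\}$.

\begin{hypothesis}
There is a $\sigma$-finite measure $\fm$ on $E$ with the following properties.
\begin{itemize}
\item[(H1)] $(P_t)$ induces a strongly continuous contraction semigroup on $L^2(E,\fm)$ whose generator $L$ satisfies the sector condition.
\item[(H2)] $X$ is tight: there are increasing compact sets $K_n$ such that $\lim_nT_{E\setminus K_n}\geq\zeta$, $\bP^x$-a.s.\ for $\fm$-a.e.\ $x$.
\end{itemize}
\end{hypothesis}

Let $(\sE,\sF)$ be the closure of $(-Lu,v)$. Fitzsimmons \cite{Fi01} proved that, under (H1) and (H2), it is a quasi-regular semi-Dirichlet form properly associated with $X$. Put $\sE_1:=\sE+(\cdot,\cdot)$ and $\|u\|^2:=\sE_1(u,u)$, and let $\langle\cdot,\cdot\rangle$ be the symmetric part of $\sE_1$. Fix a bounded Borel function $\varphi>0$ with $\int\varphi\,d\fm=1$, and put $\bP:=\bP^{\varphi\fm}$.

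\begin{theorem}\label{T:form}
Let $N\subset E$ be $\fm$-negligible and let $\tau$ be admissible on $\tE$. The form $(\sE,\sF)$ is quasi-regular on $(\tE,\tau)$ if and only if there are a nest $(K_n)$ of compact subsets of $E$ and an injection $\pi:\bigcup K_n\to\tE$ that is $\tau$-continuous on each $K_n$ and equals the identity $\fm$-a.e.
\end{theorem}
\begin{proof}
Suppose $\pi$ exists. It is a homeomorphism on each $K_n$. Since it is injective and a.e.\ the identity, $\pi(F)$ and $F$ differ by a null set for each compact $F\subset K_n$. Consequently, for every nest $(F_n)$ in $E$, the sets $\pi(F_n\cap K_n)$ form a nest of $\tau$-compact sets. Composition with $\pi^{-1}$ therefore turns quasi-continuous versions into $\tau$-quasi-continuous versions. It also preserves separation of points outside an exceptional set. This proves quasi-regularity.

Conversely, suppose the form is quasi-regular on both spaces. Merge the two point-separating sequences from the definition into one sequence $(u_k)\subset\sF$. By (A2) in the appendix, there are compact nests $(F_n)$ in $E$ and $(L_n)$ in $(\tE,\tau)$ on which suitable versions of $(u_k)$ define injections
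\[
\Phi:\bigcup F_n\to\bR^\bN,\qquad\Psi:\bigcup L_n\to\bR^\bN.
\]
They are continuous on each member of the respective nest, and $\Phi=\Psi$ a.e. Define
\[
K_n:=F_n\cap\Phi^{-1}(\Psi(L_n)),\qquad\pi:=\Psi^{-1}\circ\Phi.
\]
Then $K_n$ is compact, and $\pi$ is injective, continuous on each $K_n$, and a.e.\ the identity.

It remains to show that $(K_n)$ is a nest. Note that $K_n$ contains almost all of $F_n\cap L_n$. Let $0\leq u\in\sF$ vanish a.e.\ off some $F_n$; such functions span a dense subspace. Choose $v_j\to u$ in $\sF$ with $v_j=0$ a.e.\ off $L_j$. For $j\geq n$, the function $u\wedge|v_j|$ vanishes a.e.\ off $K_j$. These functions converge to $u$ in $L^2$ and are bounded in $\sF$ by (A1). Hence they converge weakly in $\sF$, which gives the required density.
\end{proof}

The first case of the next corollary is the necessity in \cite[Theorem~4.4]{LR23}. The sufficiency there follows by taking $\pi$ to be the identity on a nest that avoids $N$.

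\begin{corollary}\label{C:nat}
Let $N$ be $\fm$-negligible and let $(\sE,\sF)$ be quasi-regular on $(\tE,\tau)$. Then $N$ is exceptional in each of the following cases:
\begin{itemize}
\item[(1)] $\tau$ is the subspace topology;
\item[(2)] $N\in\cE^u$, $\tE$ is quasi-absorbing, and $\tau$ is natural.
\end{itemize}
\end{corollary}
\begin{proof}
Take $\pi$ from Theorem~\ref{T:form} and let $B:=E\setminus\{x\in\bigcup K_n:\pi(x)=x\}$. This is an $\fm$-negligible Borel set containing $N$. By (A3), $\bP$-a.s.\ the path $\pi(X)$ is defined and $\tau$-right continuous on $[0,\zeta)$, and agrees with $X$ at rational times. In case (1), right continuity makes the two paths equal on $[0,\zeta)$.

In case (2), Theorem~\ref{T:strong} gives a realization on $\tE$ that is right continuous both in $\tau$ and in the subspace topology. Its paths form a subset of $\Omega$ of full $\bP$-outer measure. On almost all of this subset $\pi(X)=X$ on $[0,\zeta)$, as before. In either case the measurable event $\{T_B<\infty\}$ is null, so $B$ is exceptional.
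\end{proof}

\begin{example}
Quasi-absorption cannot be omitted in case (2). Let $E$ be the disjoint union of $\bR$ and $\bR^2$, with Brownian motion on each. Delete $0\in\bR$ and use the metric of Example~\ref{E:glue} with $p\in\bR^2$. This topology is coarser than the subspace topology, so it is natural. The continuous retraction is injective outside the exceptional point $p$. Thus the form is quasi-regular, although the deleted point is not exceptional.
\end{example}

\section{Right restrictions that are not quasi-regular}\label{S4}

In this section we assume (H1), (H2) and
\begin{itemize}
\item[(AC)] $U^1(x,\cdot)\ll\fm$ for every $x\in E$.
\end{itemize}
Under (AC), an excessive function that vanishes a.e.\ vanishes everywhere. Hence the exceptional sets are exactly the subsets of polar Borel sets. Put
\[
E_0:=\{x\in E:\{x\}\text{ is exceptional}\}.
\]
A set is \emph{universally null} if it has outer measure zero for every finite atomless Borel measure. Such a set belongs to $\cE^u$.

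\begin{theorem}\label{T:main}
Under (H1), (H2) and (AC), the following are equivalent:
\begin{itemize}
\item[(i)] $E_0$ is exceptional.
\item[(ii)] Whenever $N\in\cE^u$ is $\fm$-negligible and the restricted resolvent belongs to a right process, $(\sE,\sF)$ is quasi-regular on $\tE$ in the subspace topology.
\item[(iii)] Every quasi-polar set is exceptional.
\end{itemize}
If they fail, there is a universally null, quasi-polar set $N$ that is not exceptional. It can be chosen inside any non-exceptional Borel subset of $E_0$. In every natural topology on $E\setminus N$, the restriction is a right process that is not tight and whose form is not quasi-regular.
\end{theorem}

The next three subsections prepare the construction of $N$. Throughout them, $A_0$ is a non-exceptional set that is either $E_0$ or a Borel subset of $E_0$. Elements of $\sF$ are represented by quasi-continuous versions.

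\subsection{A capacity}

Let $\hat G_1$ be the co-resolvent. The functions $U^1\varphi>0$ and $\hat G_1\varphi$ are continuous on the members of a compact nest. Choose a member $H$ such that $A_0\cap H$ is not exceptional. Then $\hat G_1\varphi\leq k$ on $H$ for some $k>0$. For large $l$, the function $g:=(lU^1\varphi)\wedge1\in\sF$ equals $1$ on $H$. For $A\subset H$ put
\[
\cL_A:=\{u\in\sF:u\geq1\text{ q.e.\ on }A\},\qquad\Cp(A):=\inf_{u\in\cL_A}\|u\|^2.
\]
By (A1) and (A2), $\cL_A$ is non-empty, closed and convex, $\Cp^{1/2}$ is finitely subadditive, and $\Cp(A)=0$ exactly when $A$ is exceptional.

\begin{lemma}\label{L:cap}
\begin{itemize}
\item[(1)] For every $A\subset H$, $\Cp(A)$ is the infimum of $\Cp(O)$ over relatively open sets $O\subset H$ containing $A$.
\item[(2)] There is a constant $c$ such that $\bP(T_A<T)\leq ce^T\Cp(A)$ for all Borel sets $A\subset H$ and all $T>0$.
\end{itemize}
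\end{lemma}
\begin{proof}
(1) Let $u\in\cL_A$ and $0<\delta<1$. Choose a nest $(F_n)$ such that $u$ is continuous on $F_n$ and $u\geq1$ on $A\cap F_n$. The set $O_n:=H\setminus(F_n\cap\{u\leq1-\delta\})$ is relatively open and contains $A$. Choose $g_n\to g$ in $\sF$ with $g_n=0$ a.e., hence q.e., off $F_n$. Then $|u|/(1-\delta)+|g-g_n|\in\cL_{O_n}$. Let $n\to\infty$ and then $\delta\to0$.

(2) By Stampacchia's theorem there is $r\in\cL_A$ with $\sE_1(r,u-r)\geq0$ for all $u\in\cL_A$. Therefore $\sE_1(r,v)\geq0$ whenever $v\geq0$ q.e.\ on $A$. The sector condition also gives $\|r\|^2\leq c_0^2\Cp(A)$, with $c_0$ as in (A1).

By (A4) and (A3), $e^{-t}r(X_t)$ is a non-negative right continuous $\bP$-supermartingale, and $r(X_{T_A})\geq1$ a.s.\ on $\{T_A<\infty\}$. Since $kr-\hat G_1\varphi\geq0$ q.e.\ on $A$, optional stopping yields
\[
\bE[e^{-T_A}]\leq(r,\varphi)=\sE_1(r,\hat G_1\varphi)\leq k\|r\|^2\leq kc_0^2\Cp(A).\qedhere
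\]
\end{proof}

By (1), $E_0\cap H$ is a $G_\delta$ set. So $A_0\cap H$ is Borel, and it is hit with positive probability. The section theorem gives a time $\sigma>0$ with $\bP(\sigma<\infty)>0$ and $X_\sigma\in A_0\cap H$ on $\{\sigma<\infty\}$. The distribution of $X_\sigma$ on this event charges no exceptional set. Remove the boundaries of a countable base of balls whose boundaries are null for this distribution, and use inner regularity. We obtain a zero-dimensional, non-exceptional compact set $C_0\subset A_0\cap H$.

We identify $C_0$ with a compact subset of $[0,1]$ and measure diameters there. Define
\[
\eta(t):=\sup\{\Cp(S):S\subset C_0,\ \operatorname{diam}S\leq t\}.
\]
Then $\eta(t)>0$ for $t>0$, since $C_0$ is not exceptional. All points of $C_0$ have capacity zero, so Lemma~\ref{L:cap}(1) and compactness give $\eta(t)\to0$ as $t\downarrow0$.

\subsection{A non-polar set with small traces}

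For compact $S\subset C_0$, let
\[
\cP(S):=\{p\in\sF:\langle p,v\rangle\geq0\text{ whenever }v\geq0\text{ q.e.\ on }S\}.
\]
This convex cone increases with $S$. It contains the element $e_S$ of $\cL_S$ with least norm. Both $e_S+(e_S-g)$ and $e_S-(e_S-g)$ lie in $\cL_S$, so $\langle e_S,e_S-g\rangle=0$. That is,
\begin{equation}\label{eq:mass}
\langle e_S,g\rangle=\|e_S\|^2=\Cp(S).
\end{equation}

The important feature of the next lemma is that $M$ does not depend on $t$.

\begin{lemma}\label{L:thin}
Let $S\subset C_0$ be compact, $p\in\cP(S)$ and $0<\varepsilon\leq1$. There is $M\geq1$ with the following property. For every $t>0$ there are finitely many compact sets $S_j\subset S$ of diameter at most $t$, and $p'\in\cP(\bigcup S_j)$, such that
\[
\|p'-p\|\leq\varepsilon,\qquad\sum_j\Cp(S_j)\leq M.
\]
\end{lemma}
\begin{proof}
We first show that $p$ lies in the closed convex cone generated by the $e_{S'}$, where $S'\subset S$ is compact with diameter at most $t$. Otherwise there is $v\in\sF$ with $\langle p,v\rangle<0$ and $\langle e_{S'},v\rangle\geq0$ for all such $S'$. The set $S\cap\{v<0\}$ is then not exceptional. By quasi-continuity it contains a non-exceptional compact set $S'$ of diameter at most $t$ on which $v\leq-\delta$, for some $\delta>0$. Since $-v-\delta g\geq0$ on $S'$, \eqref{eq:mass} gives $\langle e_{S'},v\rangle\leq-\delta\Cp(S')<0$, a contradiction.

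Choose a finite sum $\bar p=\sum a_je_{S_j}$ from this cone with $a_j\geq0$ and $\|\bar p-p\|\leq\varepsilon/2$. Put $a:=(\|p\|+1)\|g\|$ and $\lambda:=4a/\varepsilon^2$. Let $n_j$ be independent Poisson variables with means $\lambda a_j$, and put $p':=\lambda^{-1}\sum n_je_{S_j}$. By \eqref{eq:mass}, the mean of $\|p'-\bar p\|^2$ is
\[
\lambda^{-1}\sum_ja_j\Cp(S_j)=\lambda^{-1}\langle\bar p,g\rangle\leq\varepsilon^2/4.
\]
Fix an outcome with $\|p'-\bar p\|\leq\varepsilon/2$, and keep only the sets with $n_j\geq1$. Their capacities sum to at most $\lambda\langle p',g\rangle\leq\lambda a$. So $M:=1\vee\lambda a$ works.
\end{proof}

\begin{lemma}\label{L:C}
There are a non-exceptional compact set $C\subset C_0$ and numbers $b_n\geq1$, $t_n>0$ with
\begin{equation}\label{eq:bn}
b_n^2\,\eta(t_n)\leq4^{-n}
\end{equation}
such that the following holds $\bP$-a.s. For every $T$ and all sufficiently large $n$, the closure of $\{X_t:0<t<T\}\cap C$ is covered by at most $b_n$ sets of diameter at most $t_n$.
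\end{lemma}
\begin{proof}
Put $p_0:=e_{C_0}$, $\gamma:=\Cp(C_0)>0$ and $\varepsilon_n:=1\wedge(2^{-n-1}\gamma/\|g\|)$. Given $C_{n-1}$ and $p_{n-1}\in\cP(C_{n-1})$, take the constant $M_n$ of Lemma~\ref{L:thin} for $\varepsilon_n$. Set $b_n:=2^nM_n$, and then choose $t_n$ satisfying \eqref{eq:bn}. The lemma supplies sets $S_{n,j}$ with union $C_n\subset C_{n-1}$, and an element $p_n\in\cP(C_n)$. The sequence $(p_n)$ is bounded, and $\langle p_n,g\rangle\geq\gamma/2$.

Let $C:=\bigcap C_n$. A relatively open set $O\supset C$ contains some $C_n$. For $u\in\cL_O$ we thus have $\langle p_n,u\rangle\geq\langle p_n,g\rangle\geq\gamma/2$. This bounds $\Cp(O)$ below uniformly in $O$, so $\Cp(C)>0$ by Lemma~\ref{L:cap}(1).

By Lemma~\ref{L:cap}(2), the expected number of sets $S_{n,j}$ hit during $(0,T)$ is at most $ce^TM_n$. This number exceeds $b_n$ with probability at most $ce^T2^{-n}$. Apply the Borel--Cantelli lemma for integer $T$, and note that the sets $S_{n,j}$ are closed.
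\end{proof}

Call a compact subset of $C$ \emph{slim} if, for all large $n$, it is covered by at most $b_n$ sets of diameter at most $t_n$. A slim set has capacity at most $b_n^2\eta(t_n)$ for all large $n$, so it is exceptional.

Let $R_{s,T}(\omega)$ be the closure of $\{X_t(\omega):s<t<T\}\cap C$. This is a random compact set, measurable for the completion of $\cF^0$ under every $\bP^\mu$. If $R_{0,T}$ meets a relatively open set $O\subset H$, then $T_O<T$. Lemma~\ref{L:cap} therefore gives, for outer probability and every $A\subset C$,
\begin{equation}\label{eq:hit}
\bP^*(R_{0,T}\cap A\neq\emptyset)\leq ce^T\Cp(A).
\end{equation}

\subsection{Fibres and good paths}

Fix $T_0$ with $\bP(T_C<T_0)>0$, and write $R:=R_{0,T_0}$.

\begin{lemma}\label{L:fibre}
There is a continuous map $h:C\to\{0,1\}^\bN$ such that $h(R)=\{0,1\}^\bN$ with positive $\bP$-probability.
\end{lemma}
\begin{proof}
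We first show that $R$ a.s.\ has no isolated point. Let $V$ belong to a countable clopen base of $C$. If $R$ meets $V$, then $\sigma:=s+T_V\circ\theta_s<T_0$ for some rational $s>0$, and $X_\sigma\in V$. By (A3), $X_\sigma$ is a.s.\ regular for $V$. The point $X_\sigma$ is also polar, by (AC). The strong Markov property shows that the path visits a different point of $V$ before time $T_0$. Thus $R\cap V$ a.s.\ is not a singleton, which proves the claim.

Let $2\beta:=\bP(R\neq\emptyset)$. We choose locally constant functions $h_n:C\to\{0,1\}$ so that the event $\Lambda_n$ on which $R$ meets all $2^n$ cells of $(h_1,\dots,h_n)$ has probability greater than $\beta$. This holds for $n=0$. Suppose it holds for $n$. On $\Lambda_n$, the set $R$ a.s.\ meets each cell in infinitely many points. Given $l$ and $\delta>0$, refine the cells into finitely many clopen pieces so small that, on $\Lambda_n$ outside an event of probability $\delta$, $R$ meets at least $l$ pieces in every cell.

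Colour the pieces $0$ or $1$ by independent fair coins, and let $h_{n+1}$ be the colouring. The average of $\bP(\Lambda_{n+1})$ over colourings is at least $\bP(\Lambda_n)-\delta-2^{n+1-l}$. For small $\delta$ and large $l$, some colouring therefore works.

Put $h:=(h_n)$. The event $\bigcap\Lambda_n$ has probability at least $\beta$. On it, $h(R)$ is dense and compact.
\end{proof}

Represent the conditional law of $R$ given $h(R)=\{0,1\}^\bN$ by a Borel map $z\mapsto R^z$ on $([0,1],\Leb)$, with $h(R^z)=\{0,1\}^\bN$ for every $z$. By \eqref{eq:hit} and Lemma~\ref{L:cap}(1), there is a constant $c'$ such that
\begin{equation}\label{eq:z}
\Leb^*\{z:R^z\cap A\neq\emptyset\}\leq c'\Cp(A),\qquad A\subset C.
\end{equation}
Define the Borel function
\[
\xi(y,z):=\min\bigl(R^z\cap h^{-1}(y)\bigr).
\]
Let $\nu_y$ be the law of $\xi(y,\cdot)$ and $\Phi_y(x):=\nu_y([0,x])$. The measure $\nu_y$ is carried by $h^{-1}(y)$. By \eqref{eq:z} it charges no exceptional set, and
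\begin{equation}\label{eq:mod}
|\Phi_y(x)-\Phi_y(x')|\leq c'\eta(|x-x'|).
\end{equation}
In particular $\Phi_y$ is continuous and maps $\nu_y$ to Lebesgue measure on $[0,1]$.

The map $y\mapsto\Phi_y\in C([0,1])$ is Borel, so it is continuous on some Cantor set. A Cantor scheme inside that set gives a Cantor set $Y_0$ with the following property: for each $n$, it is the union of $2^n$ pieces on each of which $\Phi_y$ varies by at most $\eta(t_n)$ in the uniform norm. For compact $S\subset C$, define the compact set
\[
\Theta(S):=\{\Phi_y(x)-\Phi_y(x'):y\in Y_0,\ x,x'\in S\}.
\]
If $S$ is slim, \eqref{eq:mod} shows that, for large $n$, $\Theta(S)$ is covered by at most $2^nb_n^2$ sets of diameter at most $2(1+c')\eta(t_n)$. By \eqref{eq:bn}, $\Theta(S)$ is Lebesgue null.

\begin{lemma}\label{L:D}
There is a Cantor set $D\subset[0,1/2]$ such that $\bP$-a.s.
\[
\Theta(R_{0,T})\cap(D-D)\subset\{0\}\quad\text{for every }T.
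\]
\end{lemma}
\begin{proof}
The random compact sets $\Theta_n:=\Theta(R_{0,n})$ increase with $n$ and are a.s.\ null. By Fubini's theorem,
\[
Z:=\{d\in\bR:\bP(d\in\Theta_n)=0\text{ for all }n\}
\]
has full Lebesgue measure.

We build a binary scheme of disjoint closed intervals. At stage $n$, choose two interior points in each interval of stage $n-1$, so that all differences of distinct chosen points belong to $Z$. Almost every choice has this property. Since $\Theta_n$ is compact, we can surround the points by intervals $I_i$ of length at most $2^{-n}$, small enough that
\[
\bP\Bigl(\Theta_n\cap\bigcup_{i\neq j}(I_i-I_j)\neq\emptyset\Bigr)\leq2^{-n}.
\]
Let $D$ be the limit set. Distinct points of $D$ lie in different intervals at all large stages. By the Borel--Cantelli lemma, a.s.\ every non-zero element of $D-D$ lies outside $\Theta_n$ for all large $n$. By monotonicity it lies outside every $\Theta_n$.
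\end{proof}

Call a compact set $S\subset C$ \emph{good} if it is slim and $\Theta(S)\cap(D-D)\subset\{0\}$. Compact subsets of good sets are good. Put
\[
R_j:=R_{1/j,\,j}\quad(j\geq2),\qquad R_\infty:=\bigcup_jR_j.
\]
The sets $R_j$ increase, and $R_\infty$ contains $\{X_t:t>0\}\cap C$. A path is \emph{good} if all its sets $R_j$ are good.

We now pass from $\bP$ to an arbitrary initial law $\mu$. If $\Gamma\subset\{X_0\in E\}$ is $\bP$-null, then (AC) gives
\[
\int_0^\infty e^{-s}\bP^\mu(\theta_s^{-1}\Gamma)\,ds=\int_E\bP^x(\Gamma)\,\mu U^1(dx)=0.
\]
So $\bP^\mu(\theta_s^{-1}\Gamma)=0$ for a.e.\ $s$. Note that $R_j\subset R_{0,j}\circ\theta_s$ when $s<1/j$. Lemmas~\ref{L:C} and~\ref{L:D} therefore show that $\bP^\mu$-almost every path is good. In the same way, \eqref{eq:hit} gives
\begin{equation}\label{eq:avoid}
\bP^\mu(R_\infty\cap S\neq\emptyset)=0\quad\text{for every exceptional compact set }S\subset C.
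\end{equation}

The next lemma takes the place of the continuum hypothesis. We write $\fc$ for the cardinality of $\bR$.

\begin{lemma}\label{L:avoid}
\begin{itemize}
\item[(1)] Let $\mu$ be an initial law, let $B\in\cF^0$ satisfy $\bP^\mu(B)>0$, and let $A\subset C$ have fewer than $\fc$ points. Then $B$ contains a good path $\omega$ with $R_\infty(\omega)\cap A=\emptyset$.
\item[(2)] Let $y\in Y_0$, let $A\subset C$ be an exceptional Borel set, and let $\mathcal W$ be a family of fewer than $\fc$ good paths. Then some point of $h^{-1}(y)\setminus A$ lies outside $R_\infty(\omega)$ for every $\omega\in\mathcal W$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) By (H2) and (AC), the complement of some $\sigma$-compact set $E_1\subset E$ is polar. Consider the paths in $\Omega$ that lie in $E_1\cup\{\Delta\}$ at all positive times. They have full $\bP^\mu$-measure. Their skeletons form a universally measurable set by Lemma~\ref{L:skel}(b), since the additional conditions at time $0$ and at $\Delta$ are universally measurable. Hence there is a Borel set $W$ of skeletons, of positive probability, all belonging to good paths in $B$. Shrinking $W$ by a null set, we may assume that every $R_j$ is Borel on $W$.

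Represent the conditional law on $W$ by a Borel map from $([0,1],\Leb)$ to $W$, and let $\omega_z$ be the path corresponding to $z$. Each $R_j(\omega_z)$ is slim, hence exceptional. By \eqref{eq:avoid} and Fubini's theorem, the Borel set
\[
\{(z,z'):R_\infty(\omega_z)\cap R_\infty(\omega_{z'})\neq\emptyset\}
\]
is null. Mycielski's theorem (A5) gives a set of $\fc$ indices $z$ whose sets $R_\infty(\omega_z)$ are pairwise disjoint. Each point of $A$ excludes at most one index, so some index remains.

(2) The set $h^{-1}(y)\setminus A$ has full $\nu_y$-measure. By inner regularity its image under $\Phi_y$ contains a $\sigma$-compact set $J$ of full Lebesgue measure in $[0,1]$. Apply Fubini's theorem with an atomless probability on $D$. We find $a\in[0,1/2]$ such that $a+d\in J$ for almost all $d\in D$, and hence for $\fc$ values of $d$.

Suppose that $a+d$ and $a+d'$ both lie in $\Phi_y(R_\infty(\omega))$, where $d,d'\in D$ and $\omega$ is good. Then $d-d'\in\Theta(R_j(\omega))$ for some $j$, so $d=d'$. Thus each path of $\mathcal W$ excludes at most one value of $d$. Choose a remaining value with $a+d\in J$, and a point $x\in h^{-1}(y)\setminus A$ with $\Phi_y(x)=a+d$.
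\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}

\begin{proof}
Assume (i), and let $N$ be as in (ii). By Theorem~\ref{T:strong}, $\tE$ is quasi-absorbing. Since $\varphi\fm$ is carried by $\tE$, each $x\in N$ satisfies $\bP(T_{\{x\}}<\infty)=0$. So $N\subset E_0$ is exceptional, and Theorem~\ref{T:form} gives (ii).

Assume (ii), and let $N$ be quasi-polar. Then $U^11_N=0$, and strong continuity of the resolvent gives $\fm(N)=0$. The complement of $N$ is quasi-absorbing. Theorem~\ref{T:strong}, (ii) and Corollary~\ref{C:nat} show that $N$ is exceptional. This is (iii).

Now suppose that (i) fails, and use the objects constructed above. Let $\kappa\leq\fc$ be the least cardinality of a subset of $[0,1]$ that is not Lebesgue null. By Grzegorek's theorem (A6), $Y_0$ contains a universally null set $Y$ of cardinality $\kappa$.

Any set $N\subset C$ that $h$ maps injectively into $Y$ is universally null. Indeed, let $\rho$ be a finite atomless measure on $C$. The non-atomic part of $\rho\circ h^{-1}$ gives $Y$ outer measure zero, and only countably many points of $N$ lie over its atoms. It remains to choose such a set $N$ that is quasi-polar and not exceptional. We distinguish two cases.

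\emph{Case 1: $\kappa<\fc$.} Take a non-null set $I\subset[0,1]$ of cardinality $\kappa$ and a bijection $z\mapsto y_z$ from $I$ onto $Y$. Put
\[
N:=\{\xi(y_z,z):z\in I\}.
\]
For each $z\in I$ the set $R^z$ meets $N$. Hence \eqref{eq:z} gives $0<\Leb^*(I)\leq c'\Cp(N)$, so $N$ is not exceptional. Since $N$ has fewer than $\fc$ points, it is quasi-polar by Lemma~\ref{L:avoid}(1).

\emph{Case 2: $\kappa=\fc$.} Enumerate $Y$ without repetition as $(y_\alpha)_{\alpha<\fc}$. List all exceptional Borel subsets of $C$ as $(A_\alpha)_{\alpha<\fc}$. List as $(\mu_\alpha,B_\alpha)_{\alpha<\fc}$ all pairs consisting of an initial law $\mu$ and a set $B\in\cF^0$ with $\bP^\mu(B)>0$. There are at most $\fc$ such pairs.

At step $\alpha$, use Lemma~\ref{L:avoid}(1) to choose a good path $\omega_\alpha\in B_\alpha$ such that $R_\infty(\omega_\alpha)$ avoids $\{x_\beta:\beta<\alpha\}$. Then use Lemma~\ref{L:avoid}(2) to choose
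\[
x_\alpha\in h^{-1}(y_\alpha)\setminus\Bigl(A_\alpha\cup\bigcup_{\beta\leq\alpha}R_\infty(\omega_\beta)\Bigr).
\]
Put $N:=\{x_\alpha:\alpha<\fc\}$. It is contained in no $A_\alpha$, so it is not exceptional. Every $\omega_\alpha$ avoids $N$ at all positive times, so $N$ is quasi-polar.

In both cases $N\subset A_0$ has the required properties, and (iii) fails. By Theorem~\ref{T:strong}, the restriction to $E\setminus N$ is a right process in every natural topology. By Corollary~\ref{C:nat}(2), its form is quasi-regular in none of them. It still satisfies (H1), so by Fitzsimmons' theorem it is tight in none of them.
\end{proof}

\begin{example}
Let $X$ be the rotationally symmetric $\alpha$-stable process on $\bR^n$, where $0<\alpha\leq2$. All points are polar if $\alpha\leq n$, and no point is polar otherwise. Thus $X$ has a non-tight right restriction outside a Lebesgue null set if and only if $\alpha\leq n$. Such a restriction is symmetric and strong Feller, since its transition function is the restriction of that of $X$. For Brownian motion the condition is $n\geq2$, and the deleted set can be placed inside any non-polar Borel set.
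\end{example}

\begin{example}
Condition (AC) cannot be dropped from Theorem~\ref{T:main}. On $E=[0,1]\times\bR$ with Lebesgue measure, keep the first coordinate fixed and let the second be a Brownian motion. Conditions (H1) and (H2) hold. Every point is exceptional, so (i) fails. However, a set with quasi-absorbing complement has the form $A\times\bR$, because Brownian motion on $\bR$ hits every point. If such a set is $\fm$-negligible, then $A$ is null and the set is exceptional. So (ii) holds.
\end{example}

\appendix

\section{Standard results}\label{APP}

We use the section and projection theorems as in \cite{DM}, and the basic theory of Borel and coanalytic sets as in \cite{Ke95}.

An increasing sequence of closed sets $(F_n)$ is a \emph{nest} if the elements of $\sF$ that vanish a.e.\ off some $F_n$ are dense in $\sF$. A set is \emph{exceptional} if it misses $\bigcup F_n$ for some nest, and q.e.\ means outside an exceptional set. A function is \emph{quasi-continuous} if it is continuous on each member of some nest. The form is \emph{quasi-regular} if there is a compact nest, a dense set of elements with quasi-continuous versions, and a sequence of such versions separating points outside an exceptional set.

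Facts (A1)--(A4) are from \cite{MOR95,Fi01}; see also \cite{MR92}. Fact (A2) holds for every quasi-regular semi-Dirichlet form, and (A3) holds under (H1) and (H2).
\begin{itemize}
\item[(A1)] $(\sF,\langle\cdot,\cdot\rangle)$ is a Hilbert space, and $|\sE_1(u,v)|\leq c_0\|u\|\|v\|$ for some $c_0$. If $u\in\sF$, then $|u|$ and $u^+\wedge1$ lie in $\sF$, and $\||u|\|\leq\|u\|$.
\item[(A2)] Every $u\in\sF$ has a quasi-continuous version. A quasi-continuous function that is non-negative a.e.\ on an open set is non-negative q.e.\ there. Convergence in $\sF$ implies q.e.\ convergence along a subsequence. Countable unions of exceptional sets are exceptional. For countably many quasi-continuous functions and a given exceptional set, there is a compact nest that avoids the set and on whose members all the functions are continuous.
\item[(A3)] For every nest, $\lim_nT_{E\setminus F_n}\geq\zeta$ $\bP$-a.s. A Borel set $A$ is exceptional if and only if $\bP(T_A<\infty)=0$. Semipolar sets are exceptional. In particular, the points of a compact set that are not regular for it form an exceptional set. For bounded $f\in L^2(E,\fm)$, the function $U^1f$ is quasi-continuous.
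\item[(A4)] If $r\in\sF$ and $\sE_1(r,v)\geq0$ for all $0\leq v\in\sF$, then $r\geq0$ and $e^{-t}P_tr\leq r$ a.e.
\item[(A5)] (Mycielski \cite{My67}.) For every Lebesgue null set $Q\subset[0,1]^2$ there is a non-empty perfect set $I\subset[0,1]$ such that $(z,z')\notin Q$ for all distinct $z,z'\in I$.
\item[(A6)] (Grzegorek \cite{Gr80}.) In ZFC, there is a universally null set of reals whose cardinality is the least cardinality of a set that is not Lebesgue null. By Borel isomorphism, every Cantor set contains such a set.
\end{itemize}

\end{document}
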